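\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Superfluidity and coherence of dipolar Bose mixtures at arbitrary coupling and at the miscibility threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the leading temperature dependence of the complete superfluid tensor of a uniform dipolar binary Bose mixture, for arbitrary masses and interaction strength.
The two partial normal densities and the thermal Andreev-Bashkin drag are expressed through the ground-state energy of the counterflowing mixture.
Their $T^4$ coefficients diverge at the miscibility threshold, but both components keep a finite superfluid density.
Instead, the normal density crosses over to $T^2$ across the dipoles and to $T^3$ along them, and we find the crossover functions explicitly.
The drag along the dipoles acquires a $T^2$ term, whereas the Bogoliubov theory gives $T^3$.
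We also obtain the axial tail of the first-order correlation function and the leading dipolar correction in two dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The normal density of a cold one-component superfluid is fixed by its sound velocity alone, however strong the interactions are \cite{Landau}.
A mixture of two superfluids is richer. Each species gives up part of its mass to the normal fluid, and each is entrained by the flow of the other \cite{AB}. Three response coefficients are thus needed instead of one.

Weakly interacting mixtures at finite temperature were studied by Colson and Fetter \cite{CF}.
Fil and Shevchenko \cite{FS} computed all three coefficients in the Bogoliubov approximation, and this calculation has since been extended in three (3D) and two (2D) dimensions \cite{KP,Karle,Ota,Romito}.
Beyond weak coupling, zero-temperature hydrodynamics relates the drag to the sound velocities \cite{Nesp} and to their first-order Doppler shifts \cite{Zaw}.
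To our knowledge, the temperature dependence of the drag in a continuum Bose mixture has been obtained analytically only at the Bogoliubov level.

In mixtures with dipole-dipole interactions (DDI), such as Er-Dy \cite{Traut}, the three coefficients become tensors.
Pastukhov derived the exact infrared action of one- and two-component dipolar gases, and computed the anisotropic superfluid densities of the mixture at one loop \cite{Past1,Past2}.
Boudjem\^aa \cite{Boudj} obtained an anisotropic $T^4$ law for a weakly interacting mixture of equal masses whose components move together.
The angular integrals of the lower branch were found there to diverge, which was read as a loss of superfluidity. A $T^{3/2}$ law was proposed near phase separation, and the lower branch was left as an open problem.

The aim of this paper is to remove the restrictions to weak coupling, equal masses and common flow, and to solve the lower-branch problem.
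We compute the phonon free energy on a moving background described by the exact equation of state. This method is known for a single superfluid \cite{Landau,CL,KNP}.

We obtain two main results.
The first is Eqs.~(\ref{rn}) and (\ref{rd}), which give the whole thermal superfluid tensor at any coupling.
The second is Eqs.~(\ref{perp})--(\ref{crit}), which replace the $T^4$ laws near the threshold by laws with new, direction-dependent exponents.
The latter are asymptotically exact at any coupling for a symmetric mixture of antiparallel dipoles. For a generic dilute mixture they hold under a condition which we state.
We also sum the zero-point energy of a counterflowing dilute mixture in closed form, and so obtain the first correction to the Bogoliubov thermal drag.

Section~\ref{Hyd} develops the general theory.
Section~\ref{3D} applies it to the dilute gas, the imbalanced mixture and the threshold in 3D.
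Section~\ref{2D} treats the quasi-2D geometry, and Sec.~\ref{concl} concludes.

\section{Hydrodynamic Approach}\label{Hyd}

We set $\hbar=k_B=1$. Species $j=1,2$ has mass $m_j$, density $n_j$, mass density $\rho_j=m_jn_j$, phase $\phi_j$, velocity ${\bf v}_j=\nabla\phi_j/m_j$, and a dipole moment $d_j$ of either sign along $z$.
Light symbols such as $d=(d_1,d_2)$ denote vectors in species space.

We assume that the ground state is uniform, that both species are superfluid, and that the two sounds are the only gapless modes.
As usual in superfluid effective theory \cite{SW,Past2}, eliminating the short-wavelength modes then gives a local energy with a gradient expansion.
The long-wavelength part of the DDI is nonanalytic in ${\bf k}$. It is not renormalized by this elimination and is kept separately:
\begin{align}\label{H}
H={}&\int d{\bf r}\Big[\sum_j\tfrac12\rho_jv_j^2+W(n_1,n_2,{\bf w})\Big]\nonumber\\
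&+\frac1{2V}\sum_{{\bf k}\ne0}U({\bf k})\,|d\cdot n_{\bf k}|^2 .
\end{align}
In 3D, $U=4\pi(\cos^2\theta-1/3)$, where $\theta$ is the angle between ${\bf k}$ and $z$.

By Galilean invariance, $W$ depends on the flows only through ${\bf w}={\bf v}_1-{\bf v}_2$.
Axial symmetry and time reversal give
\begin{equation}\label{W}
W=W_0-\frac12\sum_{a}\rho_d^a\,w_a^2+W_4({\bf w})+\dots,
\end{equation}
where $a$ runs over the Cartesian axes and $W_4$ is quartic in ${\bf w}$.
Here $\rho_d^z=\rho_d^\parallel$ and $\rho_d^x=\rho_d^y=\rho_d^\perp$ are the zero-temperature drag densities.
All coefficients are exact ground-state quantities and depend on $n_1$ and $n_2$.

\subsection{Elementary excitations}

The fields $n_j$ and $\phi_j$ are canonically conjugate.
We linearize Hamilton's equations around uniform flows, for a wave of frequency $ck$ along $\hat{\bf k}$. With $p_j=\hat{\bf k}\cdot\nabla\delta\phi_j$ they read
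\begin{equation}\label{lin}
c\,\delta n=B\,\delta n+R\,p,\qquad c\,p=K\,\delta n+B^Tp ,
\end{equation}
where, with $\ell=(1/m_1,-1/m_2)$,
\begin{align}
K_{ij}&=\partial_{n_i}\partial_{n_j}W+U d_id_j,\nonumber\\
R_{ij}&=\delta_{ij}\,n_j/m_j+\ell_i\ell_j(\hat{\bf k}\cdot\nabla_{\bf w})^2W,\label{KRB}\\
B_{ij}&=\delta_{ij}\,\hat{\bf k}\cdot{\bf v}_j+\ell_i(\hat{\bf k}\cdot\nabla_{\bf w})\,\partial_{n_j}W.\nonumber
\end{align}
At rest $B=0$, and the mixture is locally stable if $K$ and $R$ are positive definite for every $\hat{\bf k}$.
The two branches $\sigma=\pm$ are then defined by
\begin{equation}\label{modes}
Ke_\sigma=c_\sigma f_\sigma,\quad Rf_\sigma=c_\sigma e_\sigma,\quad e_\sigma\cdot f_\tau=\delta_{\sigma\tau},
\end{equation}
so that $c_\pm^2(\hat{\bf k})$ are the eigenvalues of $RK$.

We need the velocities to second order in the flows. By symmetry it is enough to take both flows along one axis $a$.
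We write $\delta n=\sum_\sigma(\xi_\sigma+\bar\xi_\sigma)e_\sigma$ and $p=\sum_\sigma(\xi_\sigma-\bar\xi_\sigma)f_\sigma$.
To first order in the flows, Eqs.~(\ref{lin}) become
\begin{equation}
c\,\xi=(\hat c+S)\xi+A\bar\xi,\qquad c\,\bar\xi=(-\hat c+S)\bar\xi+A\xi .
\end{equation}
Here $\hat c={\rm diag}(c_+,c_-)$, while $S$ and $A$ are the symmetric and antisymmetric parts of
\begin{align}
f_\sigma\cdot Be_\tau&=\hat k_a\,(\delta_{\sigma\tau}v_2+\alpha_{\sigma\tau}w),\nonumber\\
\alpha_{\sigma\tau}&=f_{\sigma1}e_{\tau1}-(f_\sigma\cdot\ell)\,\partial_\tau\rho_d^a,\label{alpha}
\end{align}
with $\partial_\tau=\sum_je_{\tau j}\partial_{n_j}$ taken at fixed $e_\tau$.

The changes $\delta K$ and $\delta R$ are of order $w^2$. They enter only through the diagonal element $(e_\sigma\cdot\delta Ke_\sigma+f_\sigma\cdot\delta Rf_\sigma)/2$.
Second-order perturbation theory therefore gives
\begin{equation}\label{cv}
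c=c_\sigma+\hat k_a(v_2+\alpha_{\sigma\sigma}w)+c_\sigma^{(2)}w^2,
\end{equation}
where
\begin{align}\label{c2}
c_\sigma^{(2)}={}&\frac{\hat k_a^2}{4}\left[\sigma\frac{(\alpha_{+-}+\alpha_{-+})^2}{c_+-c_-}-\frac{(\alpha_{+-}-\alpha_{-+})^2}{c_++c_-}\right]\nonumber\\
&-\frac14\partial_\sigma^2\rho_d^a+\frac12(f_\sigma\cdot\ell)^2\,\Gamma^a ,
\end{align}
and $\Gamma^aw^2=(\hat{\bf k}\cdot\nabla_{\bf w})^2W_4$ is evaluated for ${\bf w}$ along $a$.
The linear term in Eq.~(\ref{cv}) is the anomalous Doppler shift of Ref.~\cite{Zaw}, extended to dipoles and unequal masses.

\subsection{Superfluidity}

At fixed densities, and with the normal fluid at rest, the superfluid tensor is defined by the free energy density \cite{AB}
\begin{align}\label{Fdef}
F=F_0+\frac12\sum_a\Big[&\sum_j(\rho_j-\rho_{nj}^a)v_{ja}^2\nonumber\\
&-(\rho_d^a+\delta\rho_d^a)w_a^2\Big].
\end{align}
The thermal quantities are the partial normal densities $\rho_{nj}^a$ and the drag correction $\delta\rho_d^a$.

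In $D$ dimensions the phonons contribute
\begin{align}\label{FT}
F_T&=T\sum_{\pm}\int\frac{d^Dk}{(2\pi)^D}\ln\big(1-e^{-ck/T}\big)\nonumber\\
&=-\frac{\Lambda_DT^{D+1}}{D(D+1)}\sum_\pm\langle c^{-D}\rangle ,
\end{align}
where $\Lambda_3=2\pi^2/15$, $\Lambda_2=3\zeta(3)/\pi$, and $\langle\cdots\rangle$ is the average over $\hat{\bf k}$.

This is the leading term at any coupling. Indeed, zero-point effects are already contained in $W$.
At momenta $k\propto T$ the fields $\delta n$ and $\nabla\delta\phi$ are of order $k^{(D+1)/2}$, so the anharmonic terms give relative corrections of order $T^{D+1}$.
Local terms with additional derivatives contain an even number of them, by parity combined with time reversal, and give relative corrections of order $T^2$.
The 3D dipolar term is quadratic in $\delta n$ and of degree zero in $k$, so it does not alter this counting.

We insert Eq.~(\ref{cv}) in Eq.~(\ref{FT}), expand to second order, and use
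\begin{equation}\label{id}
(v_2+\alpha w)^2=\alpha v_1^2+(1-\alpha)v_2^2-\alpha(1-\alpha)w^2 .
\end{equation}
Comparison with Eq.~(\ref{Fdef}) yields our first main result:
\begin{align}
\begin{pmatrix}\rho_{n1}^a\\ \rho_{n2}^a\end{pmatrix}
&=\Lambda_DT^{D+1}\sum_\sigma\left\langle\frac{\hat k_a^2}{c_\sigma^{D+2}}\begin{pmatrix}\alpha_{\sigma\sigma}\\1-\alpha_{\sigma\sigma}\end{pmatrix}\right\rangle,\label{rn}\\
\delta\rho_d^a&=-\Lambda_DT^{D+1}\sum_\sigma\bigg\langle\frac{\hat k_a^2\,\alpha_{\sigma\sigma}(1-\alpha_{\sigma\sigma})}{c_\sigma^{D+2}}\nonumber\\
&\hspace{2.9cm}+\frac{2c_\sigma^{(2)}}{(D+1)c_\sigma^{D+1}}\bigg\rangle.\label{rd}
\end{align}
The sum $\rho_n^a=\rho_{n1}^a+\rho_{n2}^a$ is Landau's formula for two branches.
The new content is its division between the species, which involves the first density derivatives of $\rho_d^a$, and the thermal drag, which also involves the second derivatives and $W_4$.

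The pole of Eq.~(\ref{c2}) at $c_+=c_-$ cancels in the sum over $\sigma$.
Hence all coefficients, including those of the lower branch, are finite throughout the interior of the stability domain.
Note also that a branch cannot in general be identified with a species, since it contributes to both $\rho_{n1}^a$ and $\rho_{n2}^a$.

\subsection{First-order correlation function}

Quantizing the modes (\ref{modes}) gives the phase fluctuations
\begin{equation}\label{phase}
\overline{|\phi_{j{\bf k}}|^2}=\frac1{2k}\sum_\sigma f_{\sigma j}^2\coth\frac{c_\sigma k}{2T}.
\end{equation}
In 3D they control the approach of the one-body density matrix to the condensate density $n_{0j}$ \cite{Past2}, through
$g_j^{(1)}({\bf r})/n_{0j}-1\simeq\overline{\phi_j({\bf r})\phi_j(0)}$.

Let $\Phi_j(x)=\sum_\sigma f_{\sigma j}^2$, an even function of $x=\cos\theta$.
At $T=0$ and for ${\bf r}$ along the dipoles, we use $\int_0^\infty k\,e^{ikrx}dk=-(rx+i0)^{-2}$ and integrate by parts in $x$. This gives
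\begin{equation}\label{tail}
\frac{g_j^{(1)}(r\hat{\bf z})}{n_{0j}}-1\simeq\frac1{4\pi^2r^2}\left[\Phi_j(1)-\int_0^1\frac{\Phi_j'(x)}{x}\,dx\right].
\end{equation}
The anisotropic $r^{-2}$ tail of a single dilute dipolar gas was obtained by Cherny \cite{Cherny}.

\section{Three-dimensional case}\label{3D}

\subsection{Dilute mixture}

The Bogoliubov approximation to Eqs.~(\ref{rn}) and (\ref{rd}) consists in using the mean-field $W$, which does not depend on ${\bf w}$.
Consider a symmetric mixture with any such $W$. Let $+$ label the in-phase mode and let $\eta=K_{12}/K_{11}$.
Then $\alpha_{\sigma\tau}=\frac12\sqrt{c_\sigma/c_\tau}$ and $c_\pm c_\pm^{(2)}=\hat k_a^2(1\pm2/\eta)/8$, so that
\begin{equation}\label{sym}
\delta\rho_d^a=-\frac{\pi^2T^4}{120}\sum_\pm\left\langle\hat k_a^2\,\frac{5\pm2/\eta}{c_\pm^5}\right\rangle .
\end{equation}
Without dipoles this is the phonon limit of the result of Ref.~\cite{FS}.

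The next order requires the one-loop $W$ up to $w^4$. We compute it for equal masses $m$ and arbitrary densities and couplings.
Put $u=\hat{\bf k}\cdot{\bf w}$ and $C_{ij}=\sqrt{n_in_j}\,(g_{ij}+Ud_id_j)/m$, where $g_{ij}$ are the contact couplings.
For ${\bf v}_1=-{\bf v}_2$, the Bogoliubov-de Gennes equations for the phase velocity $c$ reduce to
\begin{align}\label{BdG}
&\Big[\big(c-\tfrac u2\big)^2-C_{11}-\tfrac{k^2}{4m^2}\Big]\nonumber\\
&\quad\times\Big[\big(c+\tfrac u2\big)^2-C_{22}-\tfrac{k^2}{4m^2}\Big]=C_{12}^2 .
\end{align}
The zero-point energy per wave vector is $kX/2$, where $X$ is the sum of the two positive roots. The individual roots are not needed.

Equation (\ref{BdG}) has the form $c^4+q_2c^2+q_1c+q_0=0$.
Factoring it into two quadratics with linear coefficients $\mp X$ gives $(q_2+X^2)^2-q_1^2/X^2=4q_0$.
This relation is linear in $k^2$, and its solution is
\begin{align}
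\frac{k^2}{m^2}&=h(X)+\delta h(X),\quad \delta h=\frac{4C_{12}^2u^2}{X^2(X^2-u^2)},\nonumber\\
h&=(X^2-X_0^2)(X^2-\nu^2X_0^2)/X^2 .
\end{align}
Here $X_0=c_++c_-$ and $\nu=(c_+-c_-)/X_0$, with $c_\pm^2$ the eigenvalues of $C$.

The zero-point energy density is $\langle\int X\,d(k^4)\rangle/16\pi^2$.
Its change with ${\bf w}$ is the area between two curves in the $(X,k^4)$ plane. Integrating over $X$ instead of $k^4$, we get
\begin{equation}
W-W_0=-\frac{m^4}{16\pi^2}\Big\langle\int_{X_0}^\infty\!(2h\,\delta h+\delta h^2)\,dX\Big\rangle+O(w^6).
\end{equation}
The shift of the lower limit contributes only at order $w^6$, because $h(X_0)=0$.
The integrals of $h/X^4$ and $h/X^6$ equal $2(5-\nu^2)/15X_0$ and $2(7-3\nu^2)/105X_0^3$, respectively. Thus
\begin{align}
\rho_d^a&=\frac{2m^4}{15\pi^2}\left\langle\hat k_a^2\,C_{12}^2\,\frac{5-\nu^2}{X_0}\right\rangle,\label{rd0}\\
W_4&=-\frac{m^4}{105\pi^2}\left\langle\frac{u^4C_{12}^2}{X_0^3}\Big(7-3\nu^2+\frac{15C_{12}^2}{X_0^4}\Big)\right\rangle.\label{W4}
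\end{align}
Equation (\ref{rd0}) is the known one-loop drag \cite{FS,Past2}, and Eq.~(\ref{W4}) is its nonlinear counterpart.
Together with the Lee-Huang-Yang term $8m^4\langle c_+^5+c_-^5\rangle/15\pi^2$ in $W_0$, they reduce the first correction to Eqs.~(\ref{rn}) and (\ref{rd}) to angular integrals.

As an example, take two identical nondipolar gases of scattering length $a_s$ and sound velocity $c$, and work to order $\eta^2$.
Equation (\ref{sym}) gives $-7\pi^2\eta^2T^4/144c^5$.
The ${\bf w}$-dependent part of $W$ is itself of order $\eta^2$, so its effect can be evaluated with the uncoupled modes, one for each species.
Equations (\ref{rd0}) and (\ref{W4}) give
\begin{align}
\rho_d&=\frac{\eta^2m^4c^3}{9\pi^2},& n_1\partial_{n_1}\rho_d&=\tfrac34\rho_d,\nonumber\\
\langle\Gamma^a\rangle&=-\frac{\rho_d}{10c^2},& n_1^2\partial_{n_1}^2\rho_d&=-\tfrac{11}{40}\rho_d .
\end{align}
Each mode then adds $(\frac14+\frac{11}{320}-\frac1{40})\rho_d/\rho_1c^5$ to the average in Eq.~(\ref{rd}). Hence
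\begin{equation}
\delta\rho_d=-\frac{7\pi^2\eta^2T^4}{144c^5}\left[1+\frac{664}{525}\sqrt{\frac{n_1a_s^3}{\pi}}+\dots\right],
\end{equation}
where $c$ and $\eta$ take their exact zero-temperature values.

\subsection{Highly imbalanced mixture}

We return to arbitrary masses and coupling, and let $n_1\to0$ with $K$ positive definite.
The minority atoms become polarons with effective masses $m_p^a$, so that $\rho_d^a=\rho_1(1-m_1/m_p^a)$ \cite{AB}.
Equations (\ref{KRB})--(\ref{c2}) give
\begin{equation}
c_-^2\simeq n_1\frac{\det K}{K_{22}}\sum_a\frac{\hat k_a^2}{m_p^a},\qquad \alpha_{--}\to\frac{m_1}{m_p^a},
\end{equation}
and $c_-c_-^{(2)}\to0$.
The superfluid fraction of the minority component is the coefficient of $\rho_1v_{1a}^2/2$ in Eq.~(\ref{Fdef}). It equals
\begin{equation}
\frac{m_1}{m_p^a}\left[1-\frac{2\pi^2T^4}{15\,m_p^an_1}\left\langle\frac{\hat k_a^2}{c_-^5}\right\rangle\right].
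\end{equation}
The $T^4$ coefficient grows as $n_1^{-7/2}$, but the phonon law holds only for $T\ll m_pc_-^2\propto n_1$.
At the edge of this window the correction is of order $n_1^{1/2}$ and is still small.
The large coefficient therefore reflects the shrinking of the phonon window, and does not imply a loss of superfluidity.

\subsection{Miscibility threshold}

The DDI enters $K$ as a nonnegative matrix of rank one:
\begin{equation}
K(\theta)=K_\perp+4\pi\,dd^T\cos^2\theta .
\end{equation}
Positivity of $K$ is thus lost first at $\theta=\pi/2$, when $K_\perp$ acquires a null vector $e$.
We approach this point from the stable side, assuming that $R$ and the other eigenvalue of $K_\perp$ stay positive.

If $d\cdot e=0$, the lower branch softens in all directions at once. This is the situation behind the $T^{3/2}$ law of Refs.~\cite{CF,Boudj}.
We treat the generic case $d\cdot e\ne0$. The softening is then confined to $\theta\simeq\pi/2$, as in a uniaxial ferroelectric \cite{LK}.

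Eliminating $p$ from Eqs.~(\ref{lin}) gives
\begin{equation}
\big[(c-B^T)R^{-1}(c-B)-K\big]\delta n=0 .
\end{equation}
For small $c$, $\cos\theta$ and flows, the solution is $\delta n=se$ to leading order.
Since $\kappa=e\cdot K_\perp e$ is now small, we must keep the gradient energy $\gamma(\nabla s)^2/2$. We take $\gamma>0$, as in a dilute gas; otherwise a modulated state appears first.
Projecting on $e$, with $b=Be$ and $\partial_s=\sum_je_j\partial_{n_j}$, we obtain
\begin{align}\label{proj}
(ce-b)\cdot R^{-1}(ce-b)={}&\kappa+\gamma k^2+4\pi(d\cdot e)^2\cos^2\theta\nonumber\\
&-\tfrac12w^2\,\partial_s^2\rho_d^a .
\end{align}
Here $R$ is taken at $\theta=\pi/2$.

Define $M=e\cdot R^{-1}e$ and $f=R^{-1}e/M$.
Completing the square, the left-hand side of Eq.~(\ref{proj}) becomes
\[
M(c-f\cdot b)^2+\frac{(e_1b_2-e_2b_1)^2}{M\det R}.
\]
With $b$ from Eq.~(\ref{KRB}), the energy of the lower branch is therefore
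\begin{equation}\label{soft}
k_a(v_2+\alpha_aw)+\sqrt{\varepsilon^2-w^2\Big(\chi_ak_a^2+\frac{\partial_s^2\rho_d^a}{2M}k_\perp^2\Big)},
\end{equation}
where
\begin{align}
\varepsilon^2&=E(E+2\Delta)+c_z^2k_z^2,\qquad E=k_\perp^2/2m_*,\label{eps}\\
\alpha_a&=f_1e_1-(f\cdot\ell)\,\partial_s\rho_d^a,\nonumber\\
\chi_a&=\frac{[e_1e_2-(e_1/m_2+e_2/m_1)\,\partial_s\rho_d^a]^2}{M^2\det R}.\nonumber
\end{align}
The parameters are $m_*=\frac12\sqrt{M/\gamma}$ and $c_z^2=4\pi(d\cdot e)^2/M$, and $\Delta=m_*\kappa/M$ measures the distance to the threshold.
We have used $k\simeq k_\perp$, which holds for thermal excitations when $T,\Delta\ll m_*c_z^2$.

We now expand the free energy of the modes (\ref{soft}) to second order in the flows and use Eq.~(\ref{id}).
With $N=(e^{\varepsilon/T}-1)^{-1}$, the result is expressed through
\begin{equation}
\rho_n^a=-\!\int\!\frac{d^3k}{(2\pi)^3}k_a^2\frac{dN}{d\varepsilon},\qquad
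Q=\int\!\frac{d^3k}{(2\pi)^3}\frac{k_\perp^2N}{\varepsilon}.
\end{equation}
We find $\rho_{n1}^a=\alpha_a\rho_n^a$, $\rho_{n2}^a=(1-\alpha_a)\rho_n^a$, and, to leading order,
\begin{align}
\delta\rho_d^\perp&=-\alpha_\perp(1-\alpha_\perp)\rho_n^\perp+\frac Q2\Big(\chi_\perp+\frac{\partial_s^2\rho_d^\perp}{M}\Big),\label{dperp}\\
\delta\rho_d^\parallel&=\frac{Q}{2M}\,\partial_s^2\rho_d^\parallel .\label{dpar}
\end{align}
The terms containing $k_z^2$ have been dropped from Eq.~(\ref{dpar}), since they are smaller by one power of $T$.
The upper branch and the directions away from $\theta=\pi/2$ contribute only at order $T^4$.

To evaluate the integrals we introduce polar coordinates,
\[
E+\Delta=\sqrt{\varepsilon^2+\Delta^2}\,\cos\psi,\quad c_zk_z=\sqrt{\varepsilon^2+\Delta^2}\,\sin\psi .
\]
The condition $E>0$ becomes $|\psi|<\vartheta=\arctan(\varepsilon/\Delta)$, and the measure is $m_*\varepsilon\,d\varepsilon\,d\psi/4\pi^2c_z$.
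The angular integrals are
\[
\int\! E\,d\psi=2(\varepsilon-\Delta\vartheta),\quad \int\! c_z^2k_z^2\,d\psi=(\varepsilon^2+\Delta^2)\vartheta-\varepsilon\Delta .
\]
We integrate $\rho_n^a$ by parts in $\varepsilon$ and use Binet's second formula \cite{WW},
\begin{align}
\mu(y)&\equiv2\int_0^\infty\frac{\arctan(t/y)}{e^{2\pi t}-1}\,dt\nonumber\\
&=\ln\Gamma(y)-\big(y-\tfrac12\big)\ln y+y-\tfrac12\ln2\pi .
\end{align}
With $y=\Delta/2\pi T$, we arrive at our second main result:
\begin{align}
\rho_n^\perp&=\frac{m_*^2T^2}{6c_z}\big[1-6y\,\mu(y)+6y^2\mu'(y)\big],\label{perp}\\
Q&=\frac{m_*^2T^2}{6c_z}\big[1-12y\,\mu(y)\big],\label{Q}\\
\rho_n^\parallel&=\frac{m_*}{4\pi^2c_z^3}\int_0^\infty\! N\big[(3\varepsilon^2+\Delta^2)\vartheta-\varepsilon\Delta\big]d\varepsilon .\label{par}
\end{align}
For $\Delta\ll T$ these expressions tend to the finite limits
\begin{equation}\label{crit}
\rho_n^\perp=Q=\frac{m_*^2T^2}{6c_z},\qquad \rho_n^\parallel=\frac{3\zeta(3)\,m_*T^3}{4\pi c_z^3}.
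\end{equation}
All thermal corrections thus vanish as $T\to0$, and both components keep a finite superfluid density.
The anisotropy is now in the exponent, and $\rho_n^\perp/\rho_n^\parallel=2\pi m_*c_z^2/9\zeta(3)T$ grows without bound on cooling.

In the opposite limit $T\ll\Delta$, Stirling's series $\mu\simeq1/12y-1/360y^3$ and the expansion of $\vartheta$ give
\begin{equation}
\rho_n^\perp=\frac{2\pi^2m_*^2T^4}{45c_z\Delta^2},\qquad \rho_n^\parallel=\frac{2\pi^2m_*T^4}{45c_z^3\Delta}.
\end{equation}
The same values follow from Eq.~(\ref{rn}) with $c_-^2=\Delta/m_*+c_z^2\cos^2\theta$.
The divergence of the $T^4$ coefficients is therefore the onset of the crossover to Eq.~(\ref{crit}).

Let us examine the interactions between the soft excitations.
The spectrum (\ref{eps}) is scale invariant if $k_\perp$ has dimension 1, while $k_z$, the frequency, $T$ and $\Delta$ have dimension 2.
A term of the action density is then marginal when it has dimension 6.
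The quadratic terms assign dimension 2 to $s$ and to the phases, and dimension 3 to the stiff density combination $s'$.
The vertex $s's^2$ has dimension 7 and acts only together with a second term containing $s'$. The vertices $s^4$ and $s(\nabla_\perp\phi)^2$ have dimension 8.
At fixed $y$, all of these give relative corrections of order $T$, up to logarithms.

The only marginal interaction is $\lambda s^3/6$, with $\lambda=\partial_s^3W_0$. Its dimensionless strength is
\begin{equation}
G=\frac{\lambda^2m_*^4}{M^3c_z}.
\end{equation}
If the mixture is symmetric under exchange of the species and $d_1=-d_2$, the demixing amplitude $s$ is odd, so $\lambda=0$ while $d\cdot e\ne0$.
Equations (\ref{dperp})--(\ref{par}) are then asymptotically exact at any coupling, as $T\to0$ at fixed $y>0$.

Without this symmetry, the one-loop relative correction to $\Delta$ is of order $G$ from the quantum fluctuations and $GT/\Delta$ from the zero Matsubara frequency, again up to logarithms. Our results hold when both are small.
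In a dilute gas the mean-field energy is quadratic in the densities, so $\lambda$ arises only from the Lee-Huang-Yang term.
For comparable densities and comparable dipolar and contact couplings, this gives $G\sim(na_s^3)^{3/2}$. The window $GT\ll\Delta\ll T$ of Eq.~(\ref{crit}) is then very wide.

\subsection{Antiparallel dipoles}

It remains to show that the $T^2$ term (\ref{dpar}) is really present.
Consider the dilute symmetric mixture with $d_1=-d_2$ \cite{GS} and $g_{11}=g_{22}=g$. Let $n=n_1+n_2$ and $s=n_1-n_2$, so that $e=(1,-1)/2$.
To leading order $m_*=m$, $M=m/n$, $\alpha_a=1/2$, $\chi_a=1/4$, and
\begin{equation}
c_z^2=\frac{4\pi nd_1^2}{m},\qquad \Delta=\frac n2\Big(g-g_{12}-\frac{8\pi d_1^2}{3}\Big).
\end{equation}
At the threshold, the density and spin sounds have velocities $c_d=[n(g+g_{12})/2m]^{1/2}$ and $c_s=c_z|\cos\theta|$.
Put $t=c_d^2+c_s^2$ and $q=c_dc_s$.
At finite $s$ one has $c_+^2+c_-^2=t$, $c_+c_-=q\sqrt{1-s^2/n^2}$ and $4C_{12}^2=(1-s^2/n^2)(c_d^2-c_s^2)^2$.
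In Eq.~(\ref{rd0}) we write
\[
\frac{5-\nu^2}{X_0}=\frac{4(t+3c_+c_-)}{(t+2c_+c_-)^{3/2}}
\]
and differentiate twice at $s=0$. This gives
\begin{equation}\label{rdss}
\partial_s^2\rho_d^\parallel=-\frac{2m^4}{15\pi^2n^2}\left\langle\hat k_z^2\frac{(c_d-c_s)^2(2t^2+10tq+9q^2)}{(c_d+c_s)^3}\right\rangle,
\end{equation}
which is strictly negative.
For $c_z\ll c_d$ it equals $-2\rho_d^\parallel/n^2$, and for $\Delta\ll T$ we then get
\begin{equation}
\frac{\delta\rho_d^\parallel}{\rho_d^\parallel}=-\frac{mT^2}{6nc_z}.
\end{equation}
The origin of this term is simple. The quantity $Q/M$ is the thermal variance of $s$, and Eq.~(\ref{dpar}) averages the zero-temperature drag over these fluctuations of composition.

The Bogoliubov theory omits $\partial_s^2\rho_d^a$ from Eq.~(\ref{soft}). It keeps only the $k_z^2$ terms and gives $\delta\rho_d^\parallel=-\rho_n^\parallel/6\propto T^3$ for $\Delta\ll T$.
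It therefore misses the leading power of $T$, however weak the coupling.
The $T^2$ term dominates below a temperature of order $\rho_d^\parallel c_z^2/n$, which is low in a dilute gas but rises with the drag.

The threshold also changes the coherence, and this holds for any mixture with $d\cdot e\ne0$ in the regime specified above.
Near $\theta=\pi/2$, Eq.~(\ref{modes}) gives $f_{-j}^2=Mf_j^2(\Delta/m_*+c_z^2x^2)^{1/2}$.
The integral in Eq.~(\ref{tail}) then contains $Mf_j^2c_z\,{\rm arsinh}\sqrt{m_*c_z^2/\Delta}$.
With logarithmic accuracy, at $T=0$ and $r\gg c_z/\Delta$,
\begin{equation}
\frac{g_j^{(1)}(r\hat{\bf z})}{n_{0j}}-1\simeq-\frac{Mf_j^2c_z}{8\pi^2r^2}\ln\frac{m_*c_z^2}{\Delta},
\end{equation}
with $Mf_j^2=m/n$ in the present example.
Along the dipoles, $g_j^{(1)}$ thus approaches the condensate density from below and cannot be monotonic.
The fluctuations (\ref{phase}) remain integrable at small $k$, so they do not destroy the long-range order of either component.

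\section{Quasi-two-dimensional case}\label{2D}

For dipoles normal to a tightly confining plane, the nonanalytic part of the DDI is $U=-2\pi k$. The constant part is absorbed in $W$.
At low temperature vortices are exponentially rare, and the sound velocities are isotropic.
Equations (\ref{rn}) and (\ref{rd}), with $D=2$ and $U=0$, then give the $T^3$ terms of all three coefficients at any coupling.

The DDI also fixes the next term, because local gradient corrections begin only at order $T^5$.
The perturbation $\delta K=-2\pi k\,dd^T$ shifts the energy of branch $\sigma$ by $-\pi k^2(d\cdot e_\sigma)^2$.
We insert this shift in Landau's formula $\rho_n=-\sum_\sigma\int k^3N'\,dk/4\pi$ and use $\int_0^\infty\varepsilon^5N''d\varepsilon=4\pi^4T^4/3$. The result is
\begin{equation}
\rho_n=\sum_\sigma\left[\frac{3\zeta(3)T^3}{2\pi c_\sigma^4}+\frac{\pi^4(d\cdot e_\sigma)^2T^4}{3c_\sigma^6}\right]+O(T^5).
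\end{equation}
Both branches contribute.
The $T^4$ term is positive, is absent for short-range forces, and contains the bare dipole moments even at strong coupling.
Rotons with a finite gap add only exponentially small terms.

\section{Conclusion}\label{concl}

We have expressed the leading thermal corrections to the superfluid tensor of a dipolar Bose mixture through its ground-state energy, for any masses and coupling.
They are finite in the whole interior of the stability domain. For a dilute gas of equal masses we carried them one order beyond the Bogoliubov theory.
At the threshold, the lower branch turns the $T^4$ law of the normal density into $T^2$ across the dipoles and $T^3$ along them.
The drag along the dipoles varies as $T^2$, through a mechanism which the Bogoliubov theory does not contain.

We end with the limits of these results.
Like Landau's formula, they are derived within the low-energy effective theory, and they take the uniform doubly superfluid state as given. If a first-order transition precedes the threshold, they describe the metastable uniform branch.
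They concern the linear response, whose range in the transverse velocities shrinks as $\sqrt{\Delta/m_*}$.
Finally, we have not treated the threshold of a strongly coupled mixture without exchange symmetry, where $G$ need not be small.

\end{document}
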